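# Γ-convergence in the overdamped limit of the Vlasov–Poisson–Fokker–Planck system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Lamacz, Peletier and Sharma proved weak compactness and a liminf inequality for the rate functional of the Vlasov–Fokker–Planck equation in the overdamped limit, for smooth positive-definite interactions. We prove full Γ-convergence with strong $L^1$ compactness. We allow any bounded even $C^1$ interaction with bounded gradient and, in three dimensions, the repulsive Coulomb interaction. The result holds on every finite time interval and needs only a free-energy bound on the initial data. The main new tool is the inequality
$$\sup_{r>0}\,r^2\|\eta_r*\sigma\|_{L^3}^3\le C\int|E|^2\,d\sigma$$
for a nonnegative density $\sigma$ and its Coulomb field $E$. It yields a recovery sequence for every path of finite cost and finite initial free energy.

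## 1. Introduction

### 1.1. Setting

Fix $T>0$ and let $\gamma\ge1$. Mass and temperature are normalized to one. For $d\ge3$, let $G$ be the fundamental solution of $-\Delta$, let $K=-\nabla G$, and put $E[\sigma]=K*\sigma$. Thus $\operatorname{div}E[\sigma]=\sigma$. We make two assumptions.

**(V)** $V\in C^2(\mathbb R^d)$, $V\ge0$, $D^2V$ is bounded, $|\nabla V|^2\le C(1+V)$, and $e^{-V/2}\in L^1$.

**(I)** The interaction potential is $\psi+\kappa G$, where $\psi\in C^1(\mathbb R^d)$ is even and $\psi,\nabla\psi$ are bounded. Either $\kappa=0$ and $d\ge1$ is arbitrary, or $\kappa>0$ and $d=3$.

Condition (V) implies $V\to\infty$ at infinity. It is the condition used in [1]: that paper lists $e^{-V}\in L^1$, but its moment bound involves $\int e^{-V/2}$. The force is
$$F[\sigma]=-\nabla V-\nabla\psi*\sigma+\kappa E[\sigma].$$

Let $\mathcal X=C([0,T];\mathcal P(\mathbb R^d))$, with narrow convergence uniformly in time. For a path $\rho\in C([0,T];\mathcal P(\mathbb R^{2d}))$, we write $\sigma\in\mathcal X$ for its $q$-marginal and $\|\cdot\|_\rho$ for the norm of $L^2(\rho):=L^2(\rho_t\,dt)$. Consider, in the sense of distributions,
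$$\partial_t\rho+\gamma p\cdot\nabla_q\rho+\gamma\operatorname{div}_p\big(\rho(F[\sigma_t]+h)\big)=\gamma^2\operatorname{div}_p(\nabla_p\rho+p\rho),\tag{1}$$
$$\partial_t\sigma+\operatorname{div}\big(\sigma(F[\sigma_t]+h)\big)=\Delta\sigma.\tag{2}$$

When $\kappa>0$, some integrability is needed for these equations to make sense. We call $\sigma$ *admissible* if
$$\sigma_t\in L^{9/5}(\mathbb R^3)\ \text{ for a.e. }t,\qquad \|E[\sigma]\|_\sigma<\infty .$$
This condition is only qualitative; no uniformity in $\gamma$ will be assumed. When $\kappa=0$, every path is admissible. Define
$$I^\gamma(\rho)=\min\{\tfrac12\|h\|_\rho^2:(1)\text{ holds}\},\qquad I(\sigma)=\min\{\tfrac12\|h\|_\sigma^2:(2)\text{ holds}\}.$$
The value is $+\infty$ if $\sigma$ is not admissible or no such $h$ exists. These are the control forms of the dual functionals in [1]; see [2, Theorem 2.5]. Up to normalization, $I$ is the Dawson–Gärtner functional [3].

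Let $M$ be the standard Gaussian density, let $\pi\propto e^{-V}$ be a probability density, and let $H=|p|^2/2+V$. With $\mathcal W(\sigma)=\frac12\iint(\psi+\kappa G)(x-y)\,d\sigma\,d\sigma$, the free energies are
$$\mathcal F(\rho)=\operatorname{Ent}(\rho\,|\,\pi\otimes M)+\mathcal W(\sigma),\qquad \mathcal E(\sigma)=\operatorname{Ent}(\sigma\,|\,\pi)+\mathcal W(\sigma).$$
Both are bounded below and narrowly lower semicontinuous.

### 1.2. Previous results

Duong, Lamacz, Peletier and Sharma [1, Theorems 2.4 and 2.6] treat $\kappa=0$ and positive-definite $\psi\in C^2\cap W^{1,1}$ with bounded first and second derivatives. If $\mathcal F(\rho_0^\gamma)+I^\gamma(\rho^\gamma)$ is bounded, they obtain narrow compactness, a Maxwellian limit, and $\liminf I^\gamma(\rho^\gamma)\ge I(\sigma)$. They do not prove a matching upper bound. The companion paper [4] uses rate functionals to estimate coarse-graining errors for linear equations.

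Singular interactions have been treated for *exact solutions*, that is, for $h=0$.

- For the Coulomb interaction, Poupaud and Soler [5] proved convergence for short times, and Goudon [6] globally in two dimensions. El Ghani and Masmoudi [7] proved global convergence of renormalized solutions, including in higher dimensions.
- Choi and Tse [8] obtained the rate $1/\gamma$ in the Wasserstein distance $W_2$. For singular kernels their result is local in time and assumes weighted Sobolev bounds on the data.
- Blaustein [9] obtained strong convergence with rates, under integrability assumptions stronger than finite free energy.

These results concern paths of zero cost. To my knowledge, the Γ-limit has not been identified before, even for smooth interactions, and neither Γ-inequality was known for the Coulomb interaction.

### 1.3. New results

**Theorem 1.** Assume (V) and (I), and let $\gamma\to\infty$ along any sequence.

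**(a) Strong compactness.** If $\sup_\gamma[\mathcal F(\rho^\gamma_0)+I^\gamma(\rho^\gamma)]<\infty$, then along a subsequence $\sigma^\gamma\to\sigma$ in $\mathcal X$, the path $\sigma$ is admissible, and
$$\rho^\gamma\to\sigma\otimes M\quad\text{in }L^1((0,T)\times\mathbb R^{2d}).$$

**(b) Lower bound.** If $\sigma^\gamma\to\sigma$ in $\mathcal X$ and $\sup_\gamma\mathcal F(\rho_0^\gamma)<\infty$, then
$$\liminf\mathcal F(\rho_0^\gamma)\ge\mathcal E(\sigma_0),\qquad\liminf I^\gamma(\rho^\gamma)\ge I(\sigma).$$

**(c) Recovery.** For every $\sigma\in\mathcal X$ with $\mathcal E(\sigma_0)+I(\sigma)<\infty$ there are paths $\rho^\gamma$ such that
$$\sup_tW_2(\sigma_t^\gamma,\sigma_t)\to0,\qquad\mathcal F(\rho_0^\gamma)\to\mathcal E(\sigma_0),\qquad I^\gamma(\rho^\gamma)\to I(\sigma).$$
Each $\sigma^\gamma$ can be taken to have bounded density. If $\kappa=0$, one can instead prescribe $\rho_0^\gamma=\sigma_0\otimes M$.

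**(d) Rates for Lipschitz forces.** Let $\kappa=0$ and let $\nabla\psi$ be Lipschitz. The recovery sequence starting at $\sigma_0\otimes M$ satisfies
$$\sup_tW_2(\sigma_t^\gamma,\sigma_t)\le C/\gamma,\qquad\sqrt{I^\gamma(\rho^\gamma)}\le\sqrt{I(\sigma)}+C/\gamma,$$
with $C$ independent of $\gamma$. Conversely, let $\xi^\gamma(q,p)=q+p/\gamma$. Every $\rho$ with $\mathcal F(\rho_0)+I^\gamma(\rho)\le R$ satisfies
$$\sqrt{I(\xi^\gamma_\#\rho)}\le\sqrt{I^\gamma(\rho)}+C_R/\gamma.$$

Thus $\mathcal F(\rho_0)+I^\gamma(\rho)$ is equicoercive and Γ-converges to $\mathcal E(\sigma_0)+I(\sigma)$, with respect to convergence of the spatial marginals. The coarse-grained paths $\xi^\gamma_\#\rho^\gamma$ used in [1] have the same limit as $\sigma^\gamma$, by the moment bound (11) below.

The main obstacle in the Coulomb case is the regularization of a general path of finite cost. The natural bounds are $E\in L^\infty_tL^2_x$ and $\sigma\in L^2_{t,x}$. Interpolation then bounds the squared $L^2(\sigma_t)$ norm of a mollified field by $C\|\sigma_t\|_2^{5/2}$, which need not be integrable in time. A related approximation problem arises in large-deviation lower bounds for Riesz interactions [10]. The next theorem removes the obstacle.

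Fix a radial probability density $\eta\in C_c^\infty(B_1)$ that is positive on $\overline{B}_{1/2}$, and let $\eta_r=r^{-d}\eta(\cdot/r)$. Put $E_r[\sigma]=\eta_r*E[\sigma]$ and
$$\mathcal C(\sigma)=\int|E[\sigma]|^2\,d\sigma,\qquad S_r(\sigma)=r^2\int(\eta_r*\sigma)^3\,dx,\qquad S(\sigma)=\sup_{r>0}S_r(\sigma).$$

**Theorem 2.** Let $d\ge3$. There is $C=C(d,\eta)$ such that every nonnegative $\sigma\in L^{3d/(d+2)}(\mathbb R^d)$ satisfies
$$S(\sigma)\le C\,\mathcal C(\sigma),\tag{3}$$
$$\int|E_r[\sigma](x+z)|^2\,d\sigma(x)\le C\,\mathcal C(\sigma)\qquad\text{for all }r>0,\ |z|\le r.\tag{4}$$

The field $E[\sigma]$ is the codimension-one Riesz transform of $\sigma$. The idea of passing to an extremal measure, whose first variation is subharmonic off its support, is due to Eiderman, Nazarov and Volberg [11]. Here we also optimize over the scale, and we replace their maximum principle by an energy estimate and a capacitary Poincaré inequality. The lower bound of Dąbrowski and Tolsa [12, Theorem 1.1] does not directly give (3), since its additive error term already dominates $S(\sigma)$.

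We do not treat attractive Coulomb forces, and we do not claim a large-deviation principle for Coulomb particle systems.

## 2. Proof of Theorem 2

In this section, implicit constants depend only on $d$ and $\eta$. By the Hardy–Littlewood–Sobolev inequality, $E$ maps $L^{3d/(d+2)}$ boundedly into $L^{3d/(d-1)}$. Hence, for fixed $r$ and $z$, the quantities $\mathcal C$, $S_r$ and the left side of (4) are continuous on $L^{3d/(d+2)}$. We may therefore assume that $\sigma$ is bounded and compactly supported. Both inequalities are invariant under dilations.

Let $Q$ range over the unit lattice cubes, and let $Q^*$ be the concentric cube of side $5$. Let $\zeta_Q$ be translates of one smooth function with $1_Q\le\zeta_Q\le1_{Q^*}$. For each fixed $R>0$,
$$\sum_Q\sigma(Q)^3\ \approx\ S_1(\sigma)\ \approx_R\ \int\sigma(B(x,R))^2\,d\sigma(x).\tag{5}$$
Indeed, the last two quantities are bounded above by covering balls with boundedly many cubes. They are bounded below by dividing each cube into boundedly many small ones. Scaling (5) gives
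$$\|\sigma(B(\cdot,s))\|_{L^2(\sigma)}\lesssim s^{d-1}S(\sigma)^{1/2}\qquad(s>0).\tag{6}$$

**Lemma 3.** Let $\sigma\ge0$ be bounded and compactly supported, and put
$$N(x)=\int_{|x-y|\le\sqrt d}\frac{d\sigma(y)}{|x-y|^{d-2}},\qquad\Pi(x)=\int\frac{d\sigma(y)}{(1+|x-y|)^d}.$$
Then $\int(N^2+\Pi^2)\,d\sigma\lesssim S(\sigma)$. Moreover, for $|z|\le1$,
$$\int|E_1[\sigma](x+z)|^2\,d\sigma(x)\lesssim\mathcal C(\sigma)+S(\sigma).$$

*Proof.* We have
$$N(x)\lesssim\sum_{2^k\le2\sqrt d}2^{k(2-d)}\sigma(B(x,2^k)),\qquad\Pi(x)\lesssim\sum_{k\ge0}2^{-kd}\sigma(B(x,2^k)).$$
The first claim follows from (6) and Minkowski's inequality.

Let $K_1=\eta*K$, and let $e_Q$ be the value of $E_1$ at the centre of $Q$. Since $|\nabla K_1(x)|\lesssim(1+|x|)^{-d}$,
$$|E_1(x+z)-e_Q|\lesssim\Pi(x)\qquad(x\in Q^*,\ |z|\le1).\tag{7}$$
The kernel $K-K_1$ is odd and bounded by $C|x|^{1-d}$. By Newton's theorem it vanishes outside $B_1$. Therefore
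$$\Big|\int\zeta_Q^2(E-E_1)\,d\sigma\Big|=\frac12\Big|\iint\big(\zeta_Q^2(x)-\zeta_Q^2(y)\big)(K-K_1)(x-y)\,d\sigma\,d\sigma\Big|\lesssim\int\zeta_QN\,d\sigma.$$
Together with (7), this gives $|e_Q|\int\zeta_Q^2\,d\sigma\lesssim\int\zeta_Q(|E|+N+\Pi)\,d\sigma$. By Cauchy–Schwarz,
$$\sigma(Q)|e_Q|^2\lesssim\int_{Q^*}(|E|^2+N^2+\Pi^2)\,d\sigma.$$
Sum over $Q$ and use (7) again. ∎

By Lemma 3 and scaling, (3) implies (4). To prove (3), suppose that $\mathcal C(\sigma)<\varepsilon S(\sigma)$ for some $\varepsilon\in(0,1)$. We show that $\varepsilon\gtrsim1$.

**Step 1: an extremal density and scale.** Minimize $\mathcal C(\nu)-\varepsilon S_r(\nu)$ over $0\le\nu\le\sigma$ and $r>0$. The infimum is negative.

The set of such $\nu$ is weak-* compact in $L^\infty$. Along a weak-* convergent sequence in this set, the fields converge pointwise and boundedly, so $\mathcal C$ is continuous. Likewise $S_r(\nu)$ is jointly continuous in $(r,\nu)$. Finally, $S_r(\nu)\le S_r(\sigma)\to0$ as $r\to0$ or $r\to\infty$. Hence a minimizer $(\nu,r)$ exists, and after a dilation we may assume $r=1$. Then
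$$S:=S(\nu)=S_1(\nu)\in(0,\infty),\qquad\mathcal C(\nu)<\varepsilon S.$$

From now on $E$, $E_1$ and $N$ refer to $\nu$. Define
$$U=|E|^2-2\sum_iK_i*(\nu E_i),\qquad g=3\varepsilon\,\eta*\big((\eta*\nu)^2\big).$$
Since $K$ is odd, every bounded compactly supported function $\lambda$ satisfies
$$\int U\lambda\,dx=\int|E|^2\lambda\,dx+2\int E\cdot E[\lambda]\,d\nu.\tag{8}$$
Thus $U$ is the first variation of $\mathcal C$ at $\nu$, while $g$ is that of $\varepsilon S_1$. Compare $\nu$ with $(1-t1_A)\nu$ for Borel sets $A$, and let $t\downarrow0$. This gives
$$U\le g\qquad\nu\text{-a.e.}$$

**Step 2: an energy estimate.** By Calderón–Zygmund theory, $\nabla E\in L^s$ for all $1<s<\infty$. From $\Delta E=\nabla\nu$ and $\operatorname{div}E=\nu$ we obtain, by mollifying $\nu$,
$$\Delta|E|^2=2|\nabla E|^2+2\operatorname{div}(\nu E)-2\nu^2.$$
Since $\Delta(K_i*u)=\partial_iu$, it follows that
$$\Delta U=2|\nabla E|^2-2\nu^2.$$
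In particular $U\in W^{2,s}_{\rm loc}$ for all $s<\infty$, so $U\in C^1$. Also $U\to0$ at infinity.

Put $W=(U-g)_+$. By Step 1, $\nu=0$ a.e. on the open set $\{W>0\}$. Hence $-\Delta W\le|\Delta g|$ there. Test this inequality with $(\sqrt W-\sqrt\delta)_+$, which is Lipschitz and compactly supported in that set, and let $\delta\downarrow0$. For $w=W^{3/4}$ we obtain $w\in H^1_{\rm loc}$ and
$$D:=\int|\nabla w|^2\lesssim\int|\Delta g|\,W^{1/2}.$$

Let $a_Q=\nu(Q)$ and $Y=\sum_Qa_Q\int_{Q^*}W\,dx$, which is finite. We have $|\Delta g|\lesssim\varepsilon\sum_Qa_Q^21_{Q^*}$. Cauchy–Schwarz and (5) give
$$D\lesssim\varepsilon\sum_Qa_Q^2\Big(\int_{Q^*}W\Big)^{1/2}\lesssim\varepsilon S^{1/2}Y^{1/2}.\tag{9}$$

**Step 3: a capacitary Poincaré inequality.** Consider only cubes with $a_Q>0$, and put
$$D_Q=\int_{Q^*}|\nabla w|^2,\qquad b_Q=\|E[1_Q\nu]\|_2^2=\iint_{Q\times Q}G(x-y)\,d\nu\,d\nu.$$
Then $a_Q^2\lesssim b_Q\lesssim\int_QN\,d\nu$. By Cauchy–Schwarz and Lemma 3,
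$$\sum_Q\frac{b_Q^2}{a_Q}\lesssim\int N^2\,d\nu\lesssim S.$$

Let $\bar w$ be the Lebesgue mean of $w$ on $Q^*$. Since $w=0$ $\nu$-a.e., Poincaré's inequality gives
$$a_Q\bar w=\Big|\int\zeta_Q(w-\bar w)1_Q\,d\nu\Big|=\Big|\int\nabla\big(\zeta_Q(w-\bar w)\big)\cdot E[1_Q\nu]\,dx\Big|\lesssim(b_QD_Q)^{1/2}.$$
Consequently $\int_{Q^*}w^2\lesssim D_Q+\bar w^2\lesssim b_QD_Q/a_Q^2$. Since $\int_{Q^*}W\lesssim(\int_{Q^*}w^2)^{2/3}$, Hölder's inequality yields
$$Y\lesssim\sum_Q\Big(\frac{b_Q^2}{a_Q}\Big)^{1/3}D_Q^{2/3}\lesssim S^{1/3}D^{2/3}.$$
Inserting (9), we get $Y\lesssim(\varepsilon S)^{2/3}Y^{1/3}$. Hence $Y\lesssim\varepsilon S$.

**Step 4: conclusion.** We have $U\le g+W$ and $\eta*\nu\lesssim\sum_Qa_Q1_{Q^*}$. By the inequalities of Hölder and Young, $\int g\,(\eta*\nu)\le3\varepsilon S$. Thus $\int U\,(\eta*\nu)\le C\varepsilon S$. Apply (8) with $\lambda=\eta*\nu$, and then Lemma 3:
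$$\int|E|^2(\eta*\nu)\,dx\le C\varepsilon S+2\,\mathcal C(\nu)^{1/2}\|E_1\|_{L^2(\nu)}\lesssim\sqrt\varepsilon\,S.$$

On the other hand, test $\operatorname{div}E=\nu$ with a cutoff that equals $1$ on $B(x,1/4)$ and is supported in $B(x,1/2)$. This gives $\nu(B(x,1/4))^2\lesssim(\eta*|E|^2)(x)$. Integrating against $\nu$ and using (5),
$$S\lesssim\int|E|^2(\eta*\nu)\,dx\lesssim\sqrt\varepsilon\,S.$$
Hence $\varepsilon\gtrsim1$, and Theorem 2 is proved. ∎

**Corollary 4.** Let $\kappa>0$, $d=3$, and let $\sigma$ be admissible. For $|z|\le1$, the quantity
$$\int_0^T\!\!\int\big|E_r[\sigma_t](x+rz)-E[\sigma_t](x)\big|^2\,d\sigma_t(x)\,dt$$
is bounded uniformly in $r$ and $z$, and tends to $0$ as $r\to0$.

*Proof.* For a.e. $t$ we have $\sigma_t\in L^{9/5}$ and $E_r[\sigma_t](\cdot+rz)\to E[\sigma_t]$ in $L^{9/2}$. So the inner integral tends to $0$. By (4) it is at most $C\,\mathcal C(\sigma_t)$, which is integrable in time. ∎

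## 3. The free-energy identity

We use the following case of [1, Theorem 2.3 and Lemma 2.1], in which there is no interaction.

> Suppose that $\rho\in C([0,T];\mathcal P(\mathbb R^{2d}))$ solves (1) with $F+h$ replaced by $-\nabla V+b$, where $b\in L^2(\rho)$, and that $\operatorname{Ent}(\rho_0|\pi\otimes M)<\infty$. Then $\sup_t\operatorname{Ent}(\rho_t|\pi\otimes M)<\infty$, $\nabla_p\rho_t\in L^1_{\rm loc}$ for a.e. $t$, and $\int_0^T\!\int|\nabla_p\rho+p\rho|^2/\rho<\infty$.

Here and below $0/0=0$. We also need a renormalization lemma in the style of DiPerna and Lions.

**Lemma 5.** Let $f_t\ge0$, $t\in[0,T]$, be locally integrable functions on $\mathbb R^{2d}$, continuous in $t$ as distributions. Suppose that
$$\partial_tf+\gamma p\cdot\nabla_qf+\operatorname{div}_p(fa)=s,$$
where $s$, $f|a|^2$ and $|\nabla_pf|^2/f$ belong to $L^1_{\rm loc}([0,T]\times\mathbb R^{2d})$. Let $\beta\in C^2([0,\infty))$, with $\beta'(x)$ and $x\beta''(x)$ bounded. Then
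$$\partial_t\beta(f)+\gamma p\cdot\nabla_q\beta(f)+\operatorname{div}_p(\beta'(f)fa)=\beta''(f)f\,\nabla_pf\cdot a+\beta'(f)s$$
holds in weak form between any two times.

*Proof.* Let a superscript $\delta$ denote convolution with $\eta_\delta(q)\eta_{\delta^2}(p)$. The commutator $p\cdot\nabla_qf^\delta-(p\cdot\nabla_qf)^\delta$ is the convolution of $f$ with $p\cdot\nabla\eta_\delta(q)\,\eta_{\delta^2}(p)$. This kernel has $L^1$ norm $O(\delta)$, so the commutator tends to $0$ in $L^1_{\rm loc}$.

Apply the ordinary chain rule to $f^\delta$, and let $\delta\to0$ along a subsequence on which the mollified functions converge a.e. Since $\beta'$ is bounded and continuous, only the term $\beta''(f^\delta)\nabla_pf^\delta\cdot(fa)^\delta$ needs comment. By Cauchy–Schwarz in the convolutions, it is bounded in absolute value by
$$C\big(|\nabla_pf|^2/f+f|a|^2\big)^\delta.$$
This majorant converges in $L^1_{\rm loc}$, and tends to $0$ a.e. on $\{f=0\}$. On $\{f>0\}$ the term itself converges a.e. to the stated limit. Generalized dominated convergence finishes the proof. ∎

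**Proposition 6.** Let $\rho$ solve (1), with $\sigma$ admissible, $h\in L^2(\rho)$ and $\mathcal F(\rho_0)<\infty$. Put
$$v=\gamma\Big(\frac{\nabla_p\rho}{\rho}+p\Big),\qquad j=\int v\rho\,dp.$$
Then $v,F[\sigma]\in L^2(\rho)$ and $\partial_t\sigma+\operatorname{div}j=0$. For every $t$,
$$\mathcal F(\rho_t)+\int_0^t\!\!\int|v|^2\rho=\mathcal F(\rho_0)+\int_0^t\!\!\int h\cdot v\,\rho.\tag{10}$$

*Proof.* By admissibility, $b=F+\nabla V+h\in L^2(\rho)$. So the quoted result applies, and $v\in L^2(\rho)$. The entropy inequality
$$\tfrac12\int H\,d\rho_t\le\operatorname{Ent}(\rho_t|\pi\otimes M)+\log\int e^{H/2}\,d(\pi\otimes M)$$
gives $\sup_t\int H\,d\rho_t<\infty$. Hence $\rho_t\log\rho_t\in L^1$ for all $t$, and $p$, $\nabla V$, $F$ and $\nabla_p\rho/\rho$ lie in $L^2(\rho)$. In particular $\int\nabla_p\rho\,dp=0$, so $j=\gamma\int p\rho\,dp$. With $c=F+h-v\in L^2(\rho)$, equation (1) reads
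$$\partial_t\rho+\gamma p\cdot\nabla_q\rho+\gamma\operatorname{div}_p(\rho c)=0.$$
Integration in $p$ gives the continuity equation.

*Entropy.* Apply Lemma 5 to $\rho$, with $\beta_n(0)=0$ and $\beta_n'(x)=1+\log\frac{nx+1}{x+n}$. These functions satisfy
$$|\beta_n(x)|\le x|\log x|+2x,\qquad0\le x\beta_n''(x)\le1.$$
For $x>0$ we have $\beta_n(x)\to x\log x$ and $x\beta_n''(x)\to1$. Let the test function increase to $1$, and then let $n\to\infty$. We obtain
$$\Big[\int\rho\log\rho\Big]_0^t=\gamma\int_0^t\!\!\int\nabla_p\rho\cdot c.$$
Testing the equation with $H\theta(H/R)$, for a cutoff $\theta$, and letting $R\to\infty$ gives $[\int H\rho]_0^t=\gamma\int_0^t\!\int p\cdot(\nabla V+c)\rho$. Adding the two identities,
$$\big[\operatorname{Ent}(\rho|\pi\otimes M)\big]_0^t=\int_0^t\!\!\int(h\cdot v-|v|^2)\rho+\int_0^t\!\!\int(F+\nabla V)\cdot j.$$

*Interaction energy.* The product $\sigma\otimes\sigma$ solves a continuity equation with integrable flux $(j\otimes\sigma,\sigma\otimes j)$. Test it with $(\psi+\kappa\,\eta_r*G)(x-y)$, which is $C^1$, bounded, and has bounded gradient:
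$$\Big[\tfrac12\iint(\psi+\kappa\,\eta_r*G)(x-y)\,d\sigma\,d\sigma\Big]_0^t=\int_0^t\!\!\int(\nabla\psi*\sigma-\kappa E_r[\sigma])\cdot j.$$
Let $r\to0$. On the left, $0\le\eta_r*G\le G$ and $\eta_r*G\to G$. On the right, use Corollary 4 and $j/\sigma\in L^2(\sigma)$. We get $[\mathcal W(\sigma)]_0^t=-\int_0^t\!\int(F+\nabla V)\cdot j$, and (10) follows. ∎

## 4. Compactness and the lower bound

Passing to the limit in renormalized form, and removing the renormalization afterwards, follows the strategy used for exact solutions in [13] and [7].

Assume that $\mathcal F(\rho_0^\gamma)+I^\gamma(\rho^\gamma)$ is bounded, and let $h^\gamma$ be the optimal controls. We use (10), Young's inequality, the entropy inequality, and the identity $\|E[\sigma]\|_2^2=\iint G\,d\sigma\,d\sigma$. They give
$$\sup_t\Big(\operatorname{Ent}(\rho_t^\gamma|\pi\otimes M)+\int H\,d\rho_t^\gamma+\kappa\|E[\sigma_t^\gamma]\|_2^2\Big)+\|v^\gamma\|_{\rho^\gamma}^2+\|h^\gamma\|_{\rho^\gamma}^2\le C.\tag{11}$$

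**Step 1: weak compactness and local equilibrium.** By (11), the densities $\sigma_t^\gamma$ are tight and uniformly integrable, uniformly in $t$ and $\gamma$. For bounded Lipschitz $\varphi$, the continuity equation gives
$$\Big|\int\varphi\,d(\sigma_t^\gamma-\sigma_s^\gamma)\Big|\le C\operatorname{Lip}(\varphi)|t-s|^{1/2}.$$
By the Arzelà–Ascoli theorem, $\sigma^\gamma\to\sigma$ in $\mathcal X$ along a subsequence. By lower semicontinuity, $\operatorname{Ent}(\sigma_t|\pi)$, $\int V\,d\sigma_t$ and $\kappa\|E[\sigma_t]\|_2^2$ are bounded in $t$. The forces $F^\gamma=F[\sigma^\gamma]$ are bounded in $L^2_{\rm loc}$ and converge to $F=F[\sigma]$ in distributions. Hence they converge weakly in $L^2_{\rm loc}$.

Write $f^\gamma=\rho^\gamma/M$, $\langle u\rangle=\int uM\,dp$, and $d\mu=M\,dt\,dq\,dp$. Then $\sigma^\gamma=\langle f^\gamma\rangle$ and $\nabla_pf^\gamma=f^\gamma v^\gamma/\gamma$. For $u\ge0$ we have $|\langle u^2\rangle^{1/2}-\langle u\rangle|\le\langle|u-\langle u\rangle|^2\rangle^{1/2}$. Together with the Gaussian Poincaré inequality, this gives
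$$\|\sqrt{f^\gamma}-\sqrt{\sigma^\gamma}\|_{L^2(\mu)}\le2\|\nabla_p\sqrt{f^\gamma}\|_{L^2(\mu)}\le C/\gamma.\tag{12}$$

**Step 2: renormalized moment equations.** For $k\in\mathbb N$, choose a smooth $\beta=\beta_k$ with $\beta(0)=0$ and $0\le\beta'\le1$, such that $\beta'=1$ on $[0,k]$ and $\beta'=0$ on $[k+1,\infty)$. Constants may now depend on $k$. With $c^\gamma=F^\gamma+h^\gamma-v^\gamma$,
$$\gamma^{-1}\partial_tf^\gamma+p\cdot\nabla_qf^\gamma+\operatorname{div}_p(f^\gamma c^\gamma)=f^\gamma\,p\cdot c^\gamma.$$
Apply Lemma 5 and integrate against $\chi M$, where $\chi=\chi(p)\in C_c^\infty(\mathbb R^d)$:
$$\gamma^{-1}\partial_t\langle\chi\beta(f^\gamma)\rangle+\operatorname{div}_q\langle p\chi\beta(f^\gamma)\rangle=\langle\beta'(f^\gamma)f^\gamma c^\gamma\cdot\nabla\chi\rangle+\gamma^{-1}\langle\chi\beta''(f^\gamma)(f^\gamma)^2v^\gamma\cdot c^\gamma\rangle.\tag{13}$$
The integrands on the right vanish unless $f^\gamma\le k+1$. On that set,
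$$\sqrt{f^\gamma}\,|c^\gamma|\le C|F^\gamma|+\sqrt{f^\gamma}\,|h^\gamma-v^\gamma|.$$
By (11), both brackets on the right of (13) are therefore bounded in $L^1_{\rm loc}(dt\,dq)$.

**Step 3: strong compactness.** Put $p_0=1$ and $(D_0,\dots,D_d)=(\gamma^{-1}\partial_t,\nabla_q)$. Choose $\chi_0,\dots,\chi_d\in C_c^\infty$ with $\langle p_l\chi_i\rangle=\delta_{il}$ for $0\le i,l\le d$. Fix $\varphi\in C_c^\infty((0,T)\times\mathbb R^d)$, and set
$$u=\varphi\,\beta(\sigma^\gamma),\qquad R_{il}=\varphi\,\big\langle p_l\chi_i\,(\beta(f^\gamma)-\beta(\sigma^\gamma))\big\rangle.$$
The map $x\mapsto\beta(x^2)$ is Lipschitz, so (12) gives $\|R_{il}\|_2\le C/\gamma$. By (13),
$$D_iu=\Sigma_i-\sum_lD_lR_{il},$$
with $\Sigma_i$ bounded in $L^1(\mathbb R^{1+d})$. With $\Lambda=(1-\sum_iD_i^2)^{-1}$, it follows that
$$u=\Lambda u-\sum_i\Lambda D_i\Sigma_i+\sum_{i,l}\Lambda D_iD_lR_{il}.$$

The last sum is $O(1/\gamma)$ in $L^2$, by Plancherel's theorem. Let $\mathsf B\in W^{1,1}(\mathbb R^{1+d})$ be the kernel of $(1-\Delta)^{-1}$. Then $\Lambda$ and $\Lambda D_i$ are the convolutions with $\gamma\mathsf B(\gamma t,q)$ and $\gamma(\partial_i\mathsf B)(\gamma t,q)$. These kernels have an $L^1$ modulus of continuity $\omega$ in $q$ that does not depend on $\gamma$. Since $u$ is supported in a fixed compact set,
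$$\|u(\cdot,\cdot+y)-u\|_{L^1}\le C\big(\omega(|y|)+\gamma^{-1}\big)\qquad(|y|\le1).$$

By tightness and uniform integrability, we can choose $k$ and $\varphi$ so that $\|u-\sigma^\gamma\|_{L^1}$ is arbitrarily small, uniformly in $\gamma$. Therefore
$$\lim_{\delta\to0}\limsup_{\gamma\to\infty}\|\eta_\delta*\sigma^\gamma-\sigma^\gamma\|_{L^1((0,T)\times\mathbb R^d)}=0.$$
For fixed $\delta$, Scheffé's lemma gives $\eta_\delta*\sigma^\gamma\to\eta_\delta*\sigma$ in $L^1$. Hence $\sigma^\gamma\to\sigma$ in $L^1$. By (12), $\sqrt{f^\gamma}\to\sqrt\sigma$ in $L^2(\mu)$. This implies $\rho^\gamma\to\sigma\otimes M$ in $L^1$.

**Step 4: passing to the limit.** Along a further subsequence, $\sqrt{f^\gamma}h^\gamma\rightharpoonup\hat h$ and $\sqrt{f^\gamma}v^\gamma\rightharpoonup\hat v$ in $L^2(\mu)$. On $\{\sigma>0\}$ put $h=\langle\hat h\rangle/\sqrt\sigma$ and $v=\langle\hat v\rangle/\sqrt\sigma$. Then $v\in L^2(\sigma)$ and
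$$\tfrac12\|h\|_\sigma^2\le\liminf I^\gamma(\rho^\gamma).\tag{14}$$
Also $j^\gamma=\langle\sqrt{f^\gamma}\,\sqrt{f^\gamma}v^\gamma\rangle\to\sigma v$ in distributions. Hence $\partial_t\sigma+\operatorname{div}(\sigma v)=0$.

The functions $\beta(f^\gamma)$, $\beta'(f^\gamma)f^\gamma$ and $\beta'(f^\gamma)\sqrt{f^\gamma}$ are bounded and converge in measure. They therefore converge strongly in $L^2(\mu)$, locally in $q$. The terms of (13) with the factor $\gamma^{-1}$ tend to zero in distributions, and we obtain
$$\operatorname{div}\big(\beta(\sigma)\langle p\chi\rangle\big)=\beta'(\sigma)\Big(\sigma F\cdot\langle\nabla\chi\rangle+\sqrt\sigma\,\langle(\hat h-\hat v)\cdot\nabla\chi\rangle\Big).$$
Let $\chi\to p_i$ in $H^1(M\,dp)$, for $i=1,\dots,d$. For a.e. $t$ and all $k$, we get
$$\nabla\beta_k(\sigma)=\beta_k'(\sigma)\,\sigma\,(F+h-v).\tag{15}$$

**Step 5: admissibility and the limit equation.** Suppose $\kappa>0$. Write $F+h-v=\kappa E+y$, where $E=E[\sigma]$ and
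$$y=-\nabla V-\nabla\psi*\sigma+h-v\in L^2(\sigma).$$
For a.e. $t$ the right side of (15) is in $L^2(\mathbb R^3)$, so $\beta_k(\sigma_t)\in H^1\cap L^\infty$. Since $E\in L^2$ and $\operatorname{div}E=\sigma\in L^1$, approximation by uniformly bounded test functions gives $\int\nabla\beta_k(\sigma)\cdot E=-\int\beta_k(\sigma)\sigma$. Multiplying (15) by $E$, we find
$$\kappa\int\beta_k'(\sigma)\sigma|E|^2+\int\beta_k(\sigma)\sigma=-\int\beta_k'(\sigma)\sigma\,y\cdot E\le\frac\kappa2\int\beta_k'(\sigma)\sigma|E|^2+\frac1{2\kappa}\int\sigma|y|^2.$$
Absorb the first term on the right, let $k\to\infty$, and integrate in time:
$$\frac\kappa2\|E\|_\sigma^2+\int_0^T\!\!\int\sigma^2\le\frac1{2\kappa}\|y\|_\sigma^2<\infty.$$
Since $L^1\cap L^2\subset L^{9/5}$, the path $\sigma$ is admissible. This completes the proof of (a).

For every $\kappa\ge0$ we now know that $F+h-v\in L^2(\sigma)$. Letting $k\to\infty$ in (15) gives $\sigma v=\sigma(F+h)-\nabla\sigma$. So the continuity equation is (2), and $I(\sigma)\le\frac12\|h\|_\sigma^2$.

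For (b), we may assume $\liminf I^\gamma(\rho^\gamma)<\infty$. Apply the argument above to a subsequence that attains this liminf, and use (14). The free-energy inequality follows from $\mathcal F(\rho_0^\gamma)\ge\mathcal E(\sigma_0^\gamma)$ and lower semicontinuity. ∎

## 5. Recovery sequences and rates

**Proof of (c).** Let $h$ be the optimal control for $\sigma$, and put $w=F[\sigma]+h$.

We first check that $w\in L^2(\sigma)$. By admissibility, $b=w+\nabla V\in L^2(\sigma)$. The entropy inequality gives $\int V\,d\sigma_0<\infty$. Test (2) with $\theta(V)$, where $\theta$ is smooth, concave and eventually constant, with $\theta(0)=0$ and $0\le\theta'\le1$. Then
$$\frac d{dt}\int\theta(V)\,d\sigma_t\le\|\Delta V\|_\infty+\frac14\int|b|^2\,d\sigma_t.$$
Letting $\theta$ increase to the identity gives $\sup_t\int V\,d\sigma_t<\infty$. By (V), $w\in L^2(\sigma)$.

We now use the superposition principle [14, Theorem 2.5]. It implies that a narrowly continuous probability solution of $\partial_t\sigma+\operatorname{div}(\sigma w)=\Delta\sigma$, with $w\in L^1(\sigma)$, is the family of marginals of a weak solution of
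$$dZ_t=w(t,Z_t)\,dt+\sqrt2\,dB_t.$$

Take $P_0\sim M$ and $\Xi\sim\eta$, independent of each other and of $(Z,B)$. For $r\ge0$, with $r>0$ if $\kappa>0$, define
$$dP_t=-\gamma^2P_t\,dt+\gamma\,dZ_t,\qquad X_t=Z_0+r\Xi+\gamma\int_0^tP_s\,ds.$$
This inverts Kramers' change of variables $q+p/\gamma$, since
$$X_t=Z_t+r\Xi+(P_0-P_t)/\gamma.$$
The variable $P_t$ is the sum of a standard Gaussian vector and $\gamma\int_0^te^{-\gamma^2(t-s)}w(s,Z_s)\,ds$. By Cauchy–Schwarz, the latter has $L^2$ norm at most $\|w\|_\sigma$. Thus
$$\sup_t\|X_t-Z_t-r\Xi\|_{L^2(\mathbb P)}\le\frac{2\sqrt d+\|w\|_\sigma}{\gamma}.\tag{16}$$

Let $\rho_t^{\gamma,r}$ be the law of $(X_t,P_t)$, so that $\rho_0^{\gamma,r}=(\eta_r*\sigma_0)\otimes M$, where $\eta_0=\delta_0$. For $r>0$, its spatial marginal is
$$\sigma_t^{\gamma,r}=\eta_r*\operatorname{Law}(X_t-r\Xi).$$
This is bounded by $\|\eta_r\|_\infty$, so the path is admissible.

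By Itô's formula, $\rho^{\gamma,r}$ solves (1). Its control is the conditional expectation of $w(t,Z_t)-F[\sigma_t^{\gamma,r}](X_t)$ given $(t,X_t,P_t)$. Jensen's inequality gives
$$\sqrt{2I^\gamma(\rho^{\gamma,r})}\le\sqrt{2I(\sigma)}+e(\gamma,r),\qquad e(\gamma,r)=\big\|F[\sigma_t^{\gamma,r}](X_t)-F[\sigma_t](Z_t)\big\|_{L^2(dt\otimes\mathbb P)}.\tag{17}$$

We claim that, in $L^2(dt\otimes\mathbb P)$,
$$F[\sigma_t^{\gamma,r}](X_t)\ \xrightarrow{\ \gamma\to\infty\ }\ F[\eta_r*\sigma_t](Z_t+r\Xi)\ \xrightarrow{\ r\to0\ }\ F[\sigma_t](Z_t).$$

For the first limit, write each convolution as an expectation over an independent copy of the process, and use (16). The field $\nabla V$ is Lipschitz, and $\nabla\psi$ is bounded and continuous. The Coulomb field is the convolution of $\operatorname{Law}(X_t-r\Xi)$ with the bounded Lipschitz kernel $\eta_r*K$.

For the second limit, the terms with $V$ and $\psi$ are handled in the same way. The Coulomb term is $E_r[\sigma_t](Z_t+r\Xi)$. It converges by Corollary 4 and dominated convergence in $\Xi$.

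We can therefore choose $r(\gamma)\to0$ so slowly that $e(\gamma,r(\gamma))\to0$. Put $\rho^\gamma=\rho^{\gamma,r(\gamma)}$. Then (16) gives $\sup_tW_2(\sigma_t^\gamma,\sigma_t)\to0$, and (17) gives $\limsup I^\gamma(\rho^\gamma)\le I(\sigma)$.

It remains to consider $\mathcal F(\rho_0^\gamma)=\mathcal E(\eta_r*\sigma_0)$. Mollification does not increase $\int\sigma_0\log\sigma_0$, by Jensen's inequality. It does not increase the Coulomb energy, since $\eta_r*\eta_r*G\le G$. The terms with $V$ and $\psi$ converge as $r\to0$. Hence $\limsup\mathcal F(\rho_0^\gamma)\le\mathcal E(\sigma_0)$. Part (b) turns both upper bounds into limits.

If $\kappa=0$, the same argument works with $r=0$. ∎

**Proof of (d).** Let $L=\operatorname{Lip}(\nabla V)+2\operatorname{Lip}(\nabla\psi)$. Any two random vectors $X,X'$ satisfy
$$\|F[\operatorname{Law}X](X)-F[\operatorname{Law}X'](X')\|_{L^2}\le L\|X-X'\|_{L^2}.\tag{18}$$
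The first two estimates follow from (16), (17) and (18) with $r=0$.

For the converse we quantify the computation in [1]. Let $h$ be the optimal control for $\rho$, and let $\hat\sigma=\xi^\gamma_\#\rho$. Test (1) with $\varphi(t,q+p/\gamma)$, for $\varphi\in C_c^\infty$. This is justified by a cutoff in $p$, since $F+h\in L^2(\rho)$. The transport and friction terms cancel. Hence $\hat\sigma$ solves (2), and its control is the conditional expectation, given $(t,\xi^\gamma)$, of
$$h+F[\sigma_t](q)-F[\hat\sigma_t](q+p/\gamma).$$
By Jensen's inequality and (18),
$$\sqrt{2I(\hat\sigma)}\le\sqrt{2I^\gamma(\rho)}+\frac L\gamma\|p\|_\rho.$$
Finally, (11) bounds $\|p\|_\rho$ in terms of $R$. ∎
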